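# Inequivalent Factorizations and Theta Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hurwitz's formula counts the minimal transitive factorizations of a permutation into transpositions. If factorizations are identified when they differ by commuting disjoint factors, the published formulas cover only permutations with at most four cycles. We solve this problem for the identity of every symmetric group, and then for any given permutation together with arbitrarily many fixed points. The answer is parametrized by theta functions at an argument determined by the golden ratio. It is the case $r=-1$ of a single formula for genus zero factorizations into $r$ involutions, which also contains the ordinary Hurwitz numbers of the identity.

We deduce that the inequivalent counts satisfy no linear recurrence with polynomial coefficients, but that a Hurwitz-type product formula holds asymptotically. Its growth constant $62.369\ldots$ is an explicit infinite product.

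## 1. Introduction

### 1.1. Notation

The size and number of parts of a partition $\alpha$ are $|\alpha|$ and $\ell(\alpha)$. The *depth* $\langle\sigma\rangle$ of $\sigma\in\mathfrak S_n$ is $n$ minus its number of cycles.

The letter $\mu$ is reserved for a partition $(\mu_1,\dots,\mu_m)$, possibly empty, whose parts are all at least 2. We write $\mu[n]$ for the partition of $n$ obtained by appending ones, and set $\mathfrak z_\mu=|\mathrm{Aut}\,\mu|\,\mu_1\cdots\mu_m$ and $\tau_\mu=\tau_{\mu_1}\cdots\tau_{\mu_m}$.

We put $D=t\,\partial/\partial t$, and a dot stands for $q\,\partial/\partial q$. For a series in $z^{\pm1}$, the symbols $[\,\cdot\,]_+$ and $[\,\cdot\,]_-$ select the nonnegative and the negative powers of $z$.

### 1.2. Minimal Transitive Factorizations

Let $\pi\in\mathfrak S_n$ have cycle type $\alpha$. A factorization $\pi=\sigma_1\cdots\sigma_r$ is *transitive* if its factors generate a transitive group. In that case $\sum\langle\sigma_i\rangle=d+2g$, where $d=n+\ell(\alpha)-2$ and the integer $g\ge0$ is the *genus*. Factorizations of genus zero are called *minimal transitive*.

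Hurwitz [Hu] found that the number of minimal transitive factorizations of $\pi$ into transpositions is
$$c_\alpha=n^{\ell(\alpha)-3}\,d!\,\prod_i\frac{\alpha_i^{\alpha_i}}{(\alpha_i-1)!}.\tag{1.1}$$
Similar product formulas hold for factorizations into a given number of arbitrary permutations [BS] and for monotone factorizations [GGN].

### 1.3. Inequivalent Factorizations

Let $\tilde c_\alpha$ be the number of classes into which the factorizations counted by (1.1) fall when neighbouring disjoint transpositions are allowed to commute.

Eidswick [Ei] and Longyear [Lo] determined $\tilde c_\alpha$ for $\ell(\alpha)=1$, and Goulden, Jackson and Latour [GJL] did so for $\ell(\alpha)=2$. Berkolaiko and Irving [BI] reached $\ell(\alpha)=3$ and $4$, and explained why their method becomes impractical beyond that. They also observed strong parallels with ordinary factorizations and asked for a theory covering both, mentioning work in progress by Chapuy and Irving.

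In all these results the number of cycles is fixed. Here it grows with $n$. The basic case is $\alpha=(1^n)$, where (1.1) gives $n^{n-3}(2n-2)!$, while the results above give $\tilde c_{(1^n)}$ only for $n\le4$.

### 1.4. Factorizations into Involutions

Let $H_\alpha(r)$ count the minimal transitive factorizations $\pi=\sigma_1\cdots\sigma_r$ with all $\sigma_i^2=1$. Let $P_\alpha(r)$ count those with no identity factor. Then
$$H_\alpha(r)=\sum_{j\le d}\binom rjP_\alpha(j),\tag{1.2}$$
so $H_\alpha$ is a polynomial in $r$, with leading term $c_\alpha r^d/d!$.

Theorem 3.1 of [BI], a consequence of the Cartier–Foata identity, states in the case of involution factors that $\sum_j(-1)^jP_\alpha(j)=(-1)^d\tilde c_\alpha$. Hence
$$\tilde c_\alpha=(-1)^dH_\alpha(-1).\tag{1.3}$$

Positive values of $r$ are of independent interest. For $r\ge5$ the group $\langle s_1,\dots,s_r\mid s_i^2=s_1\cdots s_r=1\rangle$ is a cocompact Fuchsian group, and $H_{(1^n)}(r)/(n-1)!$ is its number of genus zero subgroups of index $n$. For the subgroup growth of Fuchsian groups with no condition on the genus, see [MS].

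## 2. Survey of Results

### 2.1. Exact Enumeration

Write
$$K=4-r,\qquad \omega+\omega^{-1}=r-2,\qquad L_j=\omega^j+\omega^{-j},\qquad \Delta_k=1+(2-r)q^k+q^{2k}.$$
Each $L_j$ is a polynomial in $r$. Define
$$\Theta=1+2K\sum_{k\ge1}\frac{q^k}{\Delta_k},\qquad T(q)=q\,\Bigl(\frac1\Theta\prod_{j\ge1}(1-q^j)^{L_j}\Bigr)^{K},\tag{2.1}$$
and let $q(t)$ be the compositional inverse of $T$.

**Theorem 2.1.** *For every $r\in\mathbb C$, the substitution $t=T(q)$ gives*
$$\Xi:=\sum_{n\ge1}n^2H_{(1^n)}(r)\frac{t^n}{n!}=\frac1{\Theta^4}\sum_{k\ge1}\frac{k^3q^k(1+q^k)}{(1-q^k)\Delta_k}.\tag{2.2}$$

For inequivalent factorizations we take $r=-1$. Then $\omega=-\varphi^2$, where $\varphi$ is the golden ratio, and the exponents $L_j=-3,7,-18,47,\dots$ are signed Lucas numbers. The theorem yields
$$\tilde c_{(1^n)}=1,\ 1,\ 24,\ 1578,\ 183120,\ \dots$$
The first four values agree with [BI]. The fifth agrees with a direct computation in $\mathfrak S_5$, where $P_{(1^5)}(j)=720,\ 48000,\ 432000,\ 1209600,\ 1008000$ for $j=4,\dots,8$.

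The solution extends to all cycle types. Let
$$F(t,\tau)=\sum_\mu\tau_\mu\sum_{n\ge\max(1,|\mu|)}\frac{H_{\mu[n]}(r)}{\mathfrak z_\mu\,(n-|\mu|)!}\,t^n.$$
For real $r\notin[0,4]$ we choose $|\omega|>1$. Then $\Theta$ is meromorphic in $|q|<1$, with poles exactly at the zeros of the $\Delta_k$. Let $\mathcal M$ be the ring of meromorphic functions in this disc whose poles lie among the zeros and poles of $\Theta$.

**Theorem 2.2.** *Let $r\in\mathbb R\setminus[0,4]$. There are series $\Lambda,\widehat\Xi\in\mathcal M[[\tau_2,\tau_3,\dots]]$, with $\Lambda=0$ at $\tau=0$, such that $D^2F=\widehat\Xi$ when $t=T(q)e^{\Lambda}$. Each of their coefficients is given by finitely many iterations of explicit formulas. Equivalently,*
$$D^2F=\widehat\Xi+\sum_{j\ge1}\frac{(-1)^j}{j!}D^{j-1}\bigl(\Lambda^jD\widehat\Xi\bigr),\tag{2.3}$$
*where the functions on the right are evaluated at $q=q(t)$.*

The next result rules out an exact analogue of (1.1).

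**Theorem 2.3.** *Let $r=-1$, or let $r\ge5$ be an integer. Then $\Xi(t)$ satisfies an algebraic differential equation of order at most three, but it is not D-finite. In particular, $\tilde c_{(1^n)}$ satisfies no linear recurrence with polynomial coefficients.*

### 2.2. Asymptotic Enumeration

Put $\psi(x)=\sum_{n\ge0}x^{n(n+1)/2}$ and
$$t_*=\omega^{-2}\Bigl(\sqrt{\tfrac r{r-4}}\,\prod_{j\ge1}(1-\omega^{-2j})^{L_j}\Bigr)^{4-r}.$$

**Theorem 2.4.** *Let $r=-1$, or let $r\ge6$ be an integer. As $n\to\infty$,*
$$H_{(1^n)}(r)\sim\frac{r^2\,\psi(1/\omega)^4}{|r-4|^{7/2}\sqrt{2\pi|\omega|}}\;n!\,n^{-7/2}\,t_*^{-n}.$$

For $r=-1$ the constant in front is about $9.02\times10^{-5}$, and $1/t_*=62.369\ldots$. The exponent $-7/2$ is that of unrooted planar maps. The product structure of (1.1) survives in the limit.

**Theorem 2.5.** *There are positive constants $\gamma_2,\gamma_3,\dots$ such that, for every fixed $\mu$,*
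$$\tilde c_{\mu[n]}\sim\tilde c_{(1^n)}\prod_{i=1}^m\frac{\gamma_{\mu_i}}{n^{\mu_i-1}}.$$
*Here $\gamma_k=(-1)^kk\,\Lambda_k(\varphi^{-4})$, where $\Lambda_k=[\tau_k]\Lambda$ at $r=-1$.*

We do not treat positive genus, or factors with longer cycles. The value $r=5$ is missing from Theorem 2.4 because the estimate in Section 6.2 does not cover it.

### 2.3. Connections with Other Solvable Models

We use the character expansion, which Kazakov, Staudacher and Wynter [KSW] and Kazakov and Zinn-Justin [KZ] analysed for other models by the saddle point method. They too arrived at problems with two cuts, solved by elliptic functions. We replace the saddle point argument by exact identities obtained from adding a box to a Young diagram, following an idea of Nekrasov [Ne].

After taking logarithms, the relations solved in Section 4 have the form of those of the $O(n)$ loop model with $n=r-2$, solved by Eynard and Kristjansen [EK]. Thus inequivalent factorizations correspond to $n=-3$. The shape of Theorem 2.1 also recalls Kostov's solution of the six-vertex model on planar maps, which was made rigorous by Elvey Price and Zinn-Justin [EZ]. None of these works is needed in the proofs.

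## 3. Functional Equations from Young Diagrams

Fix $r\in\mathbb C$ and let $\mathbb A=\mathbb C[[\tau_2,\tau_3,\dots]]$.

### 3.1. Adding a Box

Give the box in row $i$ and column $j$ the content $\hbar(j-i)$. We denote the addable boxes of a diagram $\lambda$, and their contents, by $x$, and the removable ones by $y$. Let $V_\lambda$ be the irreducible module indexed by $\lambda$, and put $d_\lambda=\dim V_\lambda/|\lambda|!$.

Kerov's function $Y_\lambda(z)=\prod_x(z-x)/\prod_y(z-y)$ satisfies [Ke]
$$\frac1{Y_\lambda}=\sum_x\frac{d_{\lambda+x}/d_\lambda}{z-x},\qquad Y_\lambda=z-\hbar^2\sum_y\frac{d_{\lambda-y}/d_\lambda}{z-y},\qquad Y_{\lambda+x}=Y_\lambda\Bigl(1-\frac{\hbar^2}{(z-x)^2}\Bigr).\tag{3.1}$$
Thus $Y_\lambda$ is the value of
$$Y(z)=z-\sum_{j\ge0}B_jz^{-j-1}\qquad\text{at}\qquad B_j(\lambda)=\hbar^2\sum_y\frac{d_{\lambda-y}}{d_\lambda}y^j.$$
In particular $B_0(\lambda)=\hbar^2|\lambda|$.

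Work in $\mathcal B=\mathbb A[[z,\hbar^2,B_0,B_1,\dots]]$, graded by $\deg z=\deg\hbar=1$ and $\deg B_j=j+2$. For $G\in\mathcal B$, let $G(\lambda;x)\in\mathbb A[[\hbar]]$ be its value at $B_j=B_j(\lambda)$ and $z=x$. Let $\mathsf S$ be the automorphism of $\mathcal B$ that fixes $z$ and $\hbar$ and sends $Y(w)$ to $Y(w)(1-\hbar^2/(w-z)^2)$, expanded in powers of $1/w$. It is the identity modulo $\hbar^2$, and $(\mathsf SG)(\lambda;x)=G(\lambda+x;x)$.

Since $Y_\lambda(x)=0$, the expansions (3.1) give
$$[YG]_+(\lambda;x)=\hbar^2\sum_y\frac{d_{\lambda-y}}{d_\lambda}\frac{G(\lambda;y)}{x-y},\qquad \Bigl([z^{-j-1}]\frac GY\Bigr)(\lambda)=\sum_x\frac{d_{\lambda+x}}{d_\lambda}x^jG(\lambda;x).\tag{3.2}$$

Let $p=(p_1,p_2,\dots)$ be a sequence in $\mathbb A$ with $p_1=1$. Consider the central element
$$\mathcal E_n=\sum_{\sigma\in\mathfrak S_n}\hbar^{\langle\sigma\rangle}\Bigl(\prod_{c}p_{|c|}\Bigr)\sigma,$$
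where $c$ runs over the cycles of $\sigma$. Let $f_p(\lambda)\in1+\hbar\mathbb A[\hbar]$ be its eigenvalue on $V_\lambda$. Define $h_k,\Phi_p\in\mathcal B$ by
$$h_1=1,\qquad h_{k+1}=\bigl[Y\,\mathsf S^{-1}(h_k/\Phi_p)\bigr]_+,\qquad \Phi_p=\sum_{k\ge1}p_kh_k.\tag{3.3}$$
There is a unique solution, because $G\mapsto[YG]_+$ raises degree by one.

**Lemma 3.1.** *For every addable box $x$ of $\lambda$, we have $f_p(\lambda+x)=f_p(\lambda)\,\Phi_p(\lambda;x)$.*

*Proof.* Write $\mathcal E_n=\sum_kp_k\mathcal E_n^{(k)}$, where $\mathcal E^{(k)}_n$ collects the permutations in which $n$ lies on a $k$-cycle, with the factor $p_k$ of that cycle omitted. Let $n=|\lambda|$. The element $\mathcal E_{n+1}^{(k)}$ commutes with $\mathfrak S_n$, so it acts on $V_\lambda\subset V_{\lambda+x}$ by a scalar $g_k(\lambda,x)$. It suffices to prove that $g_k(\lambda,x)=f_p(\lambda)h_k(\lambda;x)$.

This is clear for $k=1$. For $n=0$ and $k\ge2$, both sides vanish. For $n\ge1$, inserting $n+1$ into a cycle gives
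$$\mathcal E_{n+1}^{(k+1)}=\frac\hbar{(n-1)!}\sum_{\pi\in\mathfrak S_n}\pi\,(n\ \ n{+}1)\,\mathcal E_n^{(k)}\,\pi^{-1}.$$
In Young's seminormal basis $\mathcal E_n^{(k)}$ is diagonal. The diagonal entry of $(n\ \ n{+}1)$ at a tableau with $n+1$ in $x$ and $n$ in $y$ is $\hbar/(x-y)$. Taking the trace of the block on $V_\lambda$ gives
$$g_{k+1}(\lambda,x)=\hbar^2\sum_y\frac{d_{\lambda-y}}{d_\lambda}\,\frac{g_k(\lambda-y,y)}{x-y}.$$
By induction on $n$, we have $g_k(\lambda-y,y)=f_p(\lambda)\,(h_k/\Phi_p)(\lambda-y;y)$. Now apply (3.2) and (3.3). ∎

We use two sequences: $\iota=(1,1,0,0,\dots)$ for the involutions, and $\tau=(1,\tau_2,\tau_3,\dots)$ for their product. Put
$$\mathsf W(z,B)=\log\Phi_\tau\big|_{\hbar=0}.$$
This series vanishes at $\tau=0$. Its coefficient of $\tau_\mu$ is homogeneous of degree $|\mu|-\ell(\mu)$, and is therefore a polynomial.

### 3.2. The Equations in Genus Zero

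**Lemma 3.2.** *Let $B_j\in t\mathbb A[[t]]$ tend $t$-adically to zero, and let $\Phi\in\mathbb A[[z,t]]$ have constant term 1. Suppose that $Y=z-\sum B_jz^{-j-1}$ and $W=\mathsf W(z,B)$ satisfy*
$$\Bigl[Y+\frac{t\,\Phi^re^W}Y\Bigr]_-=0,\qquad \Bigl[\Phi-\frac Y\Phi\Bigr]_+=1\tag{3.4}$$
*in $\mathbb A((z))[[t]]$. Then $B_0=DF$.*

*Proof.* Give $\lambda$ the weight $(t/\hbar^2)^{|\lambda|}d_\lambda^2f_\iota(\lambda)^rf_\tau(\lambda)$. Let $\mathcal Z$ be the total weight and $\mathbb E$ the normalized weighted sum.

For integers $r\ge0$, Frobenius' formula shows that $\mathcal Z$ is the exponential generating series of tuples $(\sigma_1,\dots,\sigma_r,\pi)$ with product 1 and all $\sigma_i^2=1$. A transitive tuple has total depth $2n-2+2g$. Therefore $\hbar^2\log\mathcal Z=F+O(\hbar^2)$. This persists for complex $r$, since all coefficients are polynomials in $r$. Hence
$$\mathbb E(B_0)=DF+O(\hbar^2).$$

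Let $G\in\mathcal B$ be independent of $z$. Write $\mathbb E(B_jG)$ as a sum over diagrams with a removable box, and reindex by the smaller diagram. Lemma 3.1 and (3.2) give
$$\mathbb E(B_jG)=t\,\mathbb E\Bigl([z^{-j-1}]\frac{\Phi_\iota^r\Phi_\tau\,\mathsf SG}Y\Bigr).$$
Decompose $G=G^\circ+\sum_jB_jG_j$ with $G^\circ\in\mathbb A[[\hbar^2]]$, by assigning each monomial to the least $j$ for which $B_j$ divides it. Put
$$G^\flat=\sum_j[z^{-j-1}]\frac{\Phi_\iota^r\Phi_\tau\,\mathsf SG_j}Y.$$
The sum converges, since its $j$th term has order at least $j$. We obtain
$$\mathbb E(G)=G^\circ+t\,\mathbb E(G^\flat).\tag{3.5}$$

Now let $\mathrm{ev}$ set $\hbar=0$ and substitute the given series for the $B_j$. By (3.3), $\mathrm{ev}\,\Phi_\iota$ solves the second equation of (3.4). That equation has at most one invertible solution: the lowest $t$-coefficient $\delta$ of a difference of two solutions would satisfy $\delta\in z\delta\,\mathbb A[[z]]$. So $\mathrm{ev}\,\Phi_\iota=\Phi$.

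The first equation of (3.4) then gives $\mathrm{ev}\,G=G^\circ|_{\hbar=0}+t\,\mathrm{ev}\,G^\flat$. Iterating this relation and (3.5), we find $\mathrm{ev}\,G=\mathbb E(G)|_{\hbar=0}$. Take $G=B_0$. ∎

## 4. Solution of the Functional Equations

### 4.1. An Elliptic Change of Variable

We work formally in $\mathbb A((\zeta))[[q]]$ and use two symmetries.

The first, written $*$, exchanges $\zeta$ and $q/\zeta$ in the subring $\mathbb A[[\zeta,q/\zeta]]$. Its invariants form the ring $\mathcal O_+=\mathbb A[[\zeta+q/\zeta,q]]$. They are the sums $W_0+\sum_{k\ge1}W_k\chi_k$ with $W_k\in\mathbb A[[q]]$, where
$$\chi_k=\zeta^k+q^k\zeta^{-k}.$$

The second is $\zeta\mapsto1/\zeta$. It applies to series whose $q$-coefficients lie in $\mathbb A[\zeta^{\pm1},(1-\zeta)^{-1}]$. Such series may also be expanded in powers of $s=\log\zeta$. The invariant ones with no pole at $s=0$ form the ring $\mathcal O_-=\mathbb A[\zeta+1/\zeta][[q]]$.

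Both symmetries fix
$$X=\sum_{k\ge1}\frac{k\chi_k}{1-q^k}=\frac\zeta{(1-\zeta)^2}+\sum_{k\ge1}\frac{kq^k}{1-q^k}(\zeta^k+\zeta^{-k}).$$
Up to an additive function of $q$, this is the Weierstrass function of $s$ with periods $2\pi i$ and $\log q$.

Suppose that $z=a+bX$, with $a,b-1\in q\mathbb A[[q]]$. Then $z\equiv\zeta/(1-\zeta)^2$ modulo $q$. Formal inversion gives $\mathbb A((\zeta))[[q]]=\mathbb A((z))[[q]]$ and
$$\mathcal O_+=\mathbb A[[z,q]],\qquad \mathcal O_-=\mathbb A[z^{-1}][[q]].\tag{4.1}$$
The elements of $\mathcal O_-$ that vanish at $s=0$ are the multiples of $z^{-1}$.

### 4.2. Construction of the Solution

Let $W=W_0+\sum W_k\chi_k\in\mathcal O_+$ vanish at $\tau=0$. Define, in turn,
$$\begin{gathered}\phi_k=\frac{(1-q^k)/k+q^kW_k}{\Delta_k},\qquad R(\zeta)=\sum_{k\ge1}\Bigl(\bigl(\phi_k-\tfrac1k\bigr)\zeta^k+q^k\phi_k\zeta^{-k}\Bigr)=\sum_{j\ge0}R_js^j,\\ C=\frac{e^{-R_0}}{1-2R_1},\qquad b=\frac1{(1-2R_1)^2},\qquad a=2b\Bigl(R_2-\sum_{k\ge1}\frac{kq^k}{1-q^k}\Bigr),\\ z=a+bX,\qquad \Phi=\frac{Ce^{R(\zeta)}}{1-\zeta},\qquad Y=-\Phi(\zeta)\Phi(1/\zeta),\qquad t=qC^Ke^{-W_0}.\end{gathered}\tag{4.2}$$
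Since $q^k$ divides $\phi_k-1/k$, we have $R\in q\mathbb A[\zeta^{\pm1}][[q]]$, so these expressions make sense. Also $\mathbb A[[t]]=\mathbb A[[q]]$.

**Lemma 4.1.** *We have $Y=z-\sum B_jz^{-j-1}$, where the $B_j\in t\mathbb A[[t]]$ tend to zero. The series $\Phi$ lies in $\mathbb A[[z,t]]$ and has constant term 1. Both equations (3.4) hold for the given $W$.*

*Proof.* Since $\Phi=C\exp\sum\phi_k\chi_k\in\mathcal O_+$, the claim about $\Phi$ follows from (4.1).

Put $y_k=(1+q^k)\phi_k-1/k$, which is divisible by $q^k$. Then
$$Y=\frac{C^2\zeta}{(1-\zeta)^2}\exp\sum_ky_k(\zeta^k+\zeta^{-k})=b\Bigl(s^{-2}-\tfrac1{12}+2R_2+O(s^2)\Bigr).$$
By the choice of $a$ and $b$, the difference $Y-z$ belongs to $\mathcal O_-$ and vanishes at $s=0$. It also vanishes at $q=0$. This proves the first claim.

Next,
$$\Gamma:=\Phi-\frac Y\Phi=\Phi(\zeta)+\Phi(1/\zeta)=C\,\frac{e^{R(\zeta)}-\zeta e^{R(1/\zeta)}}{1-\zeta}$$
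belongs to $\mathcal O_-$, and its value at $s=0$ is $Ce^{R_0}(1-2R_1)=1$. This is the second equation of (3.4).

Finally, $Y/\zeta$ is a unit of $\mathbb A[[\zeta,q/\zeta]]$, and
$$YY^*=qC^4\exp\sum_k\Bigl(\frac2k+(1+q^{-k})y_k\Bigr)\chi_k.$$
By the definition of $\phi_k$, the coefficient of $\chi_k$ here is $r\phi_k+W_k$. Hence
$$YY^*=t\,\Phi^re^W.\tag{4.3}$$
It follows that $Y+t\Phi^re^W/Y=Y+Y^*\in\mathcal O_+$, which is the first equation of (3.4). ∎

We now require that $W=\mathsf W(z,B)$, with $z$ and the $B_j$ obtained from (4.2). Because $\mathsf W$ vanishes at $\tau=0$, this expresses the coefficient of $\tau_\mu$ in $W$ through its coefficients at proper divisors of $\tau_\mu$. So there is exactly one such $W$. For this choice, Lemma 3.2 gives $B_0=DF$.

### 4.3. Differentiating the Solution

In this subsection a prime denotes $\partial/\partial s=\zeta\,\partial/\partial\zeta$.

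**Lemma 4.2.** *We have*
$$-\frac{z'}Y\sum_{j\ge0}\frac{DB_j}{z^{j+1}}=2\sum_{k\ge1}\frac{q^k(1+q^k)}{\Delta_k}\,\sinh(ks)\;[\zeta^k]\,z'\Bigl(1+\sum_i\frac{\partial\mathsf W}{\partial B_i}DB_i\Bigr).\tag{4.4}$$

*Proof.* Let $\partial$ be the derivation $q\,\partial/\partial q$ at fixed $z$, while dots are taken at fixed $\zeta$. The derivation $G\mapsto z'\partial G=z'\dot G-\dot zG'$ changes sign under each of the two symmetries. Thus
$$g:=z'\,\frac{\partial\Phi}\Phi=\sum_{k\ge1}g_k(\zeta^k-q^k\zeta^{-k})\qquad\text{for some }g_k\in\mathbb A[[q]].$$

Both $\Gamma-1$ and $Y-z$ lie in $z^{-1}\mathcal O_-$, so $\partial\Gamma$ and $\partial Y$ are $O(s^2)$. Differentiating $\Phi^2-\Gamma\Phi=Y$ gives
$$(2\Phi-\Gamma)\,\partial\Phi=\Phi\,\partial\Gamma+\partial Y.$$
Since $s\Phi$ is a unit of $\mathbb A[[s,q]]$, we get $\partial\Phi/\Phi=O(s^3)$. As $z'=O(s^{-3})$, the series $g$ has no pole at $\zeta=1$. Its $q$-coefficients are therefore Laurent polynomials in $\zeta$, and we may replace $\zeta$ by $1/\zeta$ term by term. This gives
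$$\eta:=z'\,\frac{\partial Y}Y=g(\zeta)-g(1/\zeta)=\sum_k(1+q^k)g_k(\zeta^k-\zeta^{-k}).$$

By (4.3), $\eta-\eta^*=rg+z'(\dot t/t+\partial W)$. The coefficient of $\zeta^k$ in this identity reads
$$q^{-k}\Delta_k\,g_k=[\zeta^k]\,z'\bigl(\dot t/t+\partial W\bigr).$$
Substitute this into the formula for $\eta$ and divide by $\dot t/t$. ∎

### 4.4. Proof of Theorems 2.1 and 2.2

At $\tau=0$ we have $W=0$, so that $1-2R_1=\Theta$ and
$$R_0=\sum_k\frac1k\Bigl(\frac{1-q^{2k}}{\Delta_k}-1\Bigr)=-\sum_jL_j\log(1-q^j).\tag{4.5}$$
Hence $t=T(q)$ and $b=\Theta^{-2}$. The left side of (4.4) is $2s\,DB_0/b+O(s^3)$, and $[\zeta^k]z'=bk^2/(1-q^k)$. Comparing coefficients of $s$ gives (2.2). This proves Theorem 2.1.

Now let $r\in\mathbb R\setminus[0,4]$. We show that $W_0,R_j,a,b^{\pm1}$ and $B_j$ lie in $\mathcal M[[\tau]]$, by induction on the degree in $\tau$.

By the inductive hypothesis, $[\tau_\mu]W$ is a polynomial in $X$ over $\mathcal M$. By the Weierstrass equation, each power of $X$ is a linear combination of $1,X,X'',X'''',\dots$ with coefficients holomorphic in $|q|<1$. So $[\tau_\mu]W_0\in\mathcal M$, and $(1-q^k)[\tau_\mu]W_k$ is, for $k\ge1$, a polynomial in $k$ over $\mathcal M$. The sums defining $[\tau_\mu]R_j$ therefore converge to elements of $\mathcal M$. The claim for $a$ and $b^{\pm1}$ follows from (4.2), and the claim for $B_j$ follows on expanding $Y-z$ at $s=0$.

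In particular, $\Lambda=\log(t/T(q))$ lies in $\mathcal M[[\tau]]$. In (4.4), the coefficient of $DB_j$ on the left begins with $2b^{-j-1}s^{2j+1}$. On the right, each $DB_i$ is multiplied by a series vanishing at $\tau=0$. The same induction thus shows that $DB_j\in\mathcal M[[\tau]]$. Take $\widehat\Xi=DB_0$. Formula (2.3) is Lagrange inversion applied to $\log t=\log T(q)+\Lambda$. ∎

**Example 4.3.** We have $[\tau_2]\mathsf W=z$. One step of (4.2) and (4.4) gives
$$\Lambda_2=\frac{2K}{\Theta^3}\sum_{k\ge1}\frac{k^2q^k}{\Delta_k},\qquad [\tau_2]D^2F=\Lambda_2\Bigl(\frac4K\,\Xi-D\Xi\Bigr).$$
At $r=-1$ this yields $\tilde c_{(2)}=1$, $\tilde c_{(2,1)}=8$ and $\tilde c_{(2,1,1)}=300$, in agreement with [BI]. It also gives $\gamma_2=0.388\ldots$ in Theorem 2.5.

## 5. Differential Equations

From now on $r\in\mathbb R\setminus[0,4]$ and $t=T(q)$. Let
$$\vartheta(v)=\sum_{n\in\mathbb Z}(-1)^nq^{(n+1/2)^2/2}e^{(n+1/2)v},\qquad E=\vartheta'/\vartheta,$$
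where primes now denote $\partial/\partial v$. Let $\wp(v)$ be the Weierstrass function with periods $2\pi i$ and $\log q$. Let $e_1=\wp(\pi i),e_2,e_3$ be its values at the half-periods. We evaluate $E$, $\wp$ and their derivatives at $e^v=\omega$.

Jacobi's triple product gives, for $|q|<1/|\omega|$,
$$E=\frac12+\sum_{m\ge1}\frac{\omega^{-m}-\omega^mq^m}{1-q^m}=\frac{\omega+1}{2(\omega-1)}\,\Theta.\tag{5.1}$$
Put $u_i=(\wp-e_i)/E^2$ and $\Pi=-\wp'/(2E^3)$, so that $\Pi^2=u_1u_2u_3$. In the Appendix we prove that, for $\{i,j,k\}=\{1,2,3\}$,
$$\frac{\dot T}T=\frac{K\wp'}{2E},\qquad \dot u_i=2E^2\bigl(u_i(u_j+u_k)-\Pi(1+u_i)\bigr),\tag{5.2}$$
$$\Xi=\frac{r^2}{64K^3}\Bigl((1-u_1-u_2-u_3)^2-4(u_1u_2+u_1u_3+u_2u_3)+8\Pi\Bigr).\tag{5.3}$$

Let $\xi_i=u_i/\Pi$, so that $\xi_i\xi_j=1/u_k$. Then (5.2) becomes
$$K\,D\log(\xi_i\xi_j)=-2(1-\xi_i)(1-\xi_j)\qquad(i\ne j).\tag{5.4}$$
This is a multiplicative version of Halphen's system.

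The functions
$$U=\xi_2\xi_3-1,\qquad V=-(1-\xi_2)(1-\xi_3),\qquad Z=-\xi_1$$
are symmetric in $e_2,e_3$, and so are power series in $t$. In terms of them, (5.4) and (5.3) read
$$\begin{aligned}K\,DU&=2(1+U)V,\\ K\,DZ&=Z\bigl(U+Z(U+V)\bigr),\\ K\,DV&=4(1+Z)V+2V^2+UV+U^2+Z(U+V)^2,\end{aligned}\tag{5.5}$$
$$\Xi=\frac{r^2}{64K^3}\cdot\frac{(V+U+UZ)^2+4V(1+Z)}{Z^2(1+U)^2}.\tag{5.6}$$

At $q=0$ we have $\xi_1=r/4$ and $\xi_2=\xi_3=1$. Thus $U(0)=V(0)=0$ and $Z(0)=-r/4$. Since $\Xi=t+\cdots$, we also have $[t]V=4K^2$. With these initial values, (5.5) determines all coefficients recursively.

*Proof of Theorem 2.3.* The series $\Xi,D\Xi,D^2\Xi,D^3\Xi$ lie in $\mathbb C(U,V,Z)$, so they are algebraically dependent.

Let $\mathcal F$ be the field of meromorphic functions in $|q|<1$. It contains $\Xi$, and it is stable under $D$ by (5.2). By (4.5), $R_0$ has a pole at $q=1/\omega$, so $T=q\Theta^{-K}e^{-KR_0}$ has an essential singularity there. Hence $t$ is transcendental over $\mathcal F$.

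A nontrivial equation $\sum_it^iQ_i(D)\Xi=0$, with polynomials $Q_i$, would therefore force $Q_i(D)\Xi=0$ for every $i$. Then $\Xi\in\mathcal F$ would be a nonconstant polynomial in $t$, which contradicts the transcendence of $t$. ∎

## 6. Asymptotic Enumeration

### 6.1. The Critical Point

Let $q_*=\omega^{-2}$. On $[0,q_*]$ the function $\Theta$ is finite and positive. This follows from (2.1) if $r<0$, and from (5.1) if $r>4$. The function $\wp'$ vanishes only when $v$ is a half-period, and as $q$ increases from 0 this first happens at $q_*$. There $E=1/2$, by (5.1). So by (5.2), $T$ has positive derivative on $[0,q_*)$, and $T(q_*)=t_*$.

By Legendre's formula for sums of eight triangular numbers,
$$\rho:=\sum_{m\ge1}\frac{m^3}{\omega^m-\omega^{-m}}=\frac{\psi(1/\omega)^8}\omega.$$
Since $\psi(x)=\prod_{n\ge1}(1-x^{2n})/(1-x^{2n-1})$ has no zero in the unit disc, we have $K\rho<0$.

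Differentiating (5.1) shows that $(\wp')^{\boldsymbol\cdot}=\rho$ and $\wp''=2\rho$ at $q_*$. At this point $\Pi$ vanishes, and so does one of $u_2,u_3$, say $u_3$. From $\wp''=2E^4u_1u_2$ we get $u_1u_2=16\rho\ne0$. Consequently
$$\dot u_1=\dot u_2=8\rho,\qquad \dot u_3=0,\qquad \dot\Pi=-4\rho.$$
Equations (5.2) and (5.3) now give $(\log T)^{\boldsymbol{\cdot\cdot}}=K\rho$ and $\dot\Xi=-r^2\rho/K^3$ at $q_*$.

It follows that near $t_*$ the function $q(t)$ is a convergent power series in $\varepsilon=\sqrt{1-t/t_*}$, and that
$$\Xi=\Xi(t_*)-\frac{r^2\sqrt{2|\rho|}}{|K|^{7/2}}\,\varepsilon+O(\varepsilon^2).\tag{6.1}$$

### 6.2. Analytic Continuation

**Lemma 6.1.** *Let $r=-1$, or let $r\ge6$ be an integer. Then $q(t)$ extends holomorphically to a neighbourhood of $\{|t|\le t_*\}\setminus\{t_*\}$. Its values lie in the unit disc and avoid the zeros and poles of $\Theta$.*

*Proof for $r=-1$.* The last equation of (5.5) expresses $5(D-1)V$ as a polynomial in $U$, $V$ and $Z-\frac14$ with nonnegative coefficients and no terms of degree below two. By induction, $U$, $V$ and $Z$ have nonnegative coefficients. So does $\Xi$, by (1.3). All four series continue analytically along $[0,t_*)$, so by Pringsheim's theorem they converge for $|t|<t_*$.

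As $t\uparrow t_*$, both $\Xi$ and $U=1/u_1-1$ stay finite, so they are continuous on the closed disc. On the other hand, $Z=-u_1/\Pi$ tends to infinity. Put $I=\exp\bigl(\frac15\int_0^tU\,dt/t\bigr)$. Then (5.5) gives $5D(I/Z)=-I(U+V)$, and hence
$$\frac IZ=4-\sum_{n\ge1}\beta_nt^n,\qquad \beta_n\ge0,\quad \beta_1>0,\quad \sum_n\beta_nt_*^n=4.$$
The only zero of this series in the closed disc is $t_*$. So $Z$ is bounded near every other boundary point. The same holds for $V$, because (5.6) is a monic quadratic equation for $V$ with bounded coefficients.

A solution of a polynomial differential system that stays bounded along a path continues holomorphically through its endpoint. Thus $U,V,Z$ extend to a star-shaped open set $\Omega$ containing $\{|t|\le t_*\}\setminus\{t_*\}$.

The system (5.4) is a polynomial vector field, symmetric in the $\xi_i$. So $D(\xi_i-\xi_j)$ is a polynomial multiple of $\xi_i-\xi_j$. It follows that $(\xi_2-\xi_3)^2$ and $(\xi_1-\xi_2)(\xi_1-\xi_3)$ each satisfy an equation $DG=PG$, with $P$ a polynomial in $U,V,Z$. Neither is identically zero, so neither vanishes in $\Omega\setminus\{0\}$. Therefore
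$$\frac{e_2-e_3}{e_1-e_3}=\frac{\xi_2-\xi_3}{\xi_1-\xi_3}$$
continues along every path in $\Omega\setminus\{0\}$ and omits $0,1,\infty$.

As a function of $\log q$, the left side is the classical modular covering of $\mathbb C\setminus\{0,1\}$ by the half-plane $\operatorname{Re}\log q<0$. So $\log q(t)$ continues along the same paths, within this half-plane. A loop around 0 adds $2\pi i$ to it. Hence $q(t)$ is holomorphic in $\Omega$, with $0<|q(t)|<1$ for $t\ne0$.

Finally, the form $d\log T=dq/q-K\,dR_0-K\,d\Theta/\Theta$ has a nonzero residue at each zero and pole of $\Theta$. Its pullback by $q(t)$ is $dt/t$, so $q(t)$ avoids these points. ∎

*Proof for $r\ge6$.* Here $\omega\ge2+\sqrt3$. For $q=q_*x$ with $|x|=1$, put
$$\delta_m=\frac{q_*^m|1-x^m|^2}{|1-q^m|^2}=1-\frac{(1-q_*^m)^2}{|1-q^m|^2},\qquad \Sigma=\sum_{m\ge1}L_m\delta_m.$$
Then $\delta_m\le4/L_m^2\le1/4$ and $\Sigma<4/(\omega-1)<3/2$. Formula (5.1) gives $\operatorname{Re}2E=1+\Sigma$. By the minimum principle, $E$ has no zero in $|q|\le q_*$, so the simple zero at the origin is the only zero of $T$ there.

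For $x\ne1$ we have $\Sigma>0$. Concavity of the logarithm on the ranges above gives
$$\frac1{r-4}\log\frac{|T(q)|}{t_*}\ \ge\ \log(1+\Sigma)+\frac12\sum_mL_m\log(1-\delta_m)\ \ge\ 0.61\,\Sigma-0.58\,\Sigma\ >\ 0.$$
By the argument principle, $T$ takes each value $t\ne t_*$ with $|t|\le t_*$ exactly once in $|q|<q_*$, counted with multiplicity. ∎

### 6.3. Proof of Theorems 2.4 and 2.5

By Section 6.1 and Lemma 6.1, every $G\in\mathcal M$ becomes a function of $t$ that is analytic in a $\Delta$-domain at $t_*$. Near $t_*$ it is a convergent series $G_0+G_1\varepsilon+\cdots$. For any function with these two properties, the transfer theorem [FS, Chapter VI] gives
$$[t^n]G=\Bigl(-\frac{G_1}{2\sqrt\pi}+O(1/n)\Bigr)n^{-3/2}t_*^{-n}.\tag{6.2}$$
Together with (6.1), this proves Theorem 2.4.

Now let $r=-1$, and extract the coefficient of $\tau_\mu$ from (2.3), where $\mu$ has $m\ge1$ parts. Only terms with $j\le m$ contribute. In each of them, $\Lambda^jD\widehat\Xi$ differs from $\Lambda(q_*)^jD\widehat\Xi$ by a series whose $\tau$-coefficients are power series in $\varepsilon$. Since $D$ multiplies the $n$th coefficient by $n$, (6.2) gives
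$$[t^n\tau_\mu]D^2F=\frac{\prod_i\bigl(-\Lambda_{\mu_i}(q_*)\bigr)}{|\mathrm{Aut}\,\mu|}\;n^m\,[t^n]\Xi+O\bigl(n^{m-5/2}t_*^{-n}\bigr).$$
By (1.3) and the definition of $F$, this says that
$$\frac{\tilde c_{\mu[n]}}{\tilde c_{(1^n)}}=n^{m-|\mu|}\Bigl(\prod_i\gamma_{\mu_i}+O(1/n)\Bigr).$$

It remains to show that $\gamma_k>0$. Take a minimal transitive factorization of the identity of $\mathfrak S_{n-k+1}$ into transpositions. Append a fixed factorization of the cycle $(n-k+1\ \cdots\ n)$ into $k-1$ transpositions. The result is a minimal transitive factorization of that cycle in $\mathfrak S_n$.

Deleting the factors that involve the new symbols respects equivalence, so this map is injective on classes. Hence $\tilde c_{(k,1^{n-k})}\ge\tilde c_{(1^{n-k+1})}$, and Theorem 2.4 gives $\gamma_k\ge t_*^{k-1}$. ∎

## Appendix A. Technical Lemmas

**Lemma A.1.** *The identities (5.2) hold.*

*Proof.* The heat equation $\dot\vartheta=\frac12\vartheta''$ gives $\dot E=\frac12E''+EE'$. By (5.1),
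$$E'=\frac1K-\sum_j\frac{jL_jq^j}{1-q^j}.$$
Logarithmic differentiation of (2.1) therefore yields
$$\frac{\dot T}T=K\Bigl(E'-\frac{\dot E}E\Bigr)=-\frac{KE''}{2E}=\frac{K\wp'}{2E}.$$

Write $-E'=\wp-\kappa$, where $\kappa$ depends only on $q$. Then
$$\dot E=-\tfrac12\wp'-E(\wp-\kappa),\qquad (\wp-\kappa)^{\boldsymbol\cdot}=\tfrac12\wp''-(\wp-\kappa)^2+E\wp'.$$
Subtract from the second identity its value at a half-period, where $\wp'=0$. Using $\wp''=6\wp^2-g_2/2$, we obtain
$$(\wp-e_i)^{\boldsymbol\cdot}=2(\wp-e_i)(\wp+e_i+\kappa)+E\wp'.$$
Hence $\dot u_i=2u_i(2\wp+e_i)+(1+u_i)\wp'/E$. Since $e_1+e_2+e_3=0$, we have $2\wp+e_i=E^2(u_j+u_k)$, and the claim follows. ∎

**Lemma A.2.** *The identity (5.3) holds.*

*Proof.* Kronecker's identity [Za, §3] states that
$$\frac{\vartheta'(0)\vartheta(s+v)}{\vartheta(s)\vartheta(v)}=\frac12\coth\frac s2+\frac12\coth\frac v2-2\sum_{j,k\ge1}\sinh(ks+jv)\,q^{jk}.$$
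By Taylor's formula, the left side equals
$$\frac1s\exp\Bigl(Es-\frac{\wp s^2}2-\frac{\wp's^3}6-\frac{\wp''s^4}{24}+\frac{g_2s^4}{240}+O(s^5)\Bigr),\qquad g_2=\frac1{12}+20\sum_{j,k\ge1}k^3q^{jk}.$$
Comparing coefficients of $s^3$ gives
$$\sum_{j,k\ge1}k^3(2-L_j)q^{jk}=\tfrac14\bigl(E^4-6E^2\wp-3\wp^2-4E\wp'+g_2\bigr).$$
Summing over $j$ shows that the left side is $K$ times the sum in (2.2). To obtain (5.3), substitute
$$\Theta^4=\frac{16K^2E^4}{r^2},\qquad \sum_iu_i=\frac{3\wp}{E^2},\qquad \sum_{i<j}u_iu_j=\frac{3\wp^2-g_2/4}{E^4}.\qquad∎$$
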